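\documentclass{article}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cost}{\operatorname{cost}}

\title{Hill climbing in the space of semi-directed level-$1$ networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many methods estimate a phylogenetic network by rearranging a candidate network for as long as its fit to the data improves. The theory behind these searches shows that the search space is connected, which leaves open whether a search that only accepts improvements ever arrives at the true network. We prove that it does, for triangle-free semi-directed level-$1$ networks and a simple score on their four-leaf subnetworks (quarnets). Our moves, called chain transfers, extend cut edge transfers and change a bounded number of edges. We show that, if the input consists of the quarnets of a network, then this network is the only local optimum, whatever the number and the lengths of its cycles. Thus every hill-climbing search on $n$ leaves reaches the true network in $O(n^4)$ steps, from any starting network. It follows that hill climbing is statistically consistent under the network multispecies coalescent, up to the position of reticulations in $4$-cycles, and that the associated Metropolis chain mixes in polynomial time at low temperature. We also show that subtree prune and regraft search with the ASTRAL quartet score is statistically consistent for species trees.
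\end{abstract}

\section{Introduction}

A semi-directed phylogenetic network records the speciation and reticulation events in the history of a set of species without specifying a root. Methods such as SNaQ~\cite{snaq} and PhyNEST~\cite{phynest} estimate these networks by hill climbing. They score a network by how well its four-leaf subnetworks fit the data, and they replace it with a better neighbour until none is found. The usual search space is that of level-$1$ networks, in which cycles are pairwise disjoint.

The mathematical study of such searches has concentrated on whether the space is connected under a given move (e.g.,~\cite{bls,gambette,hlmw,tail}; see~\cite{review} for a recent survey). For semi-directed level-$1$ networks, this was settled by Linz and Wicke~\cite{lw}, using cut edge transfers (CETs) together with the insertion and deletion of reticulation edges. Their motivation was to support hill climbing, and connectedness is certainly necessary for its success. However, every path to the true network might begin with a step that worsens the score. The search then stops at a wrong network, regardless of the amount of data. Such failures do occur in the closely related search for admixture graphs~\cite{molloy}.

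The underlying question is therefore whether the true network is the \emph{only} local optimum. For trees, Bordewich et al.~\cite{bghm} proved this for subtree prune and regraft (SPR) moves and the balanced minimum evolution score, and Moulton et al.~\cite{msw} obtained a related result for rooted trees. Chickering's theorem~\cite{chickering} plays the same role for Bayesian networks. We are not aware of any such result for phylogenetic networks. Level-$1$ networks can be assembled directly from correct four-leaf data~\cite{nanuq,frohn,squirrel}, but these algorithms say nothing about a search that starts at a wrong network.

In this paper, we answer the question for triangle-free semi-directed level-$1$ networks. Our score gives full credit for a four-leaf subnetwork that agrees with the input, and half credit for one that only shares a displayed quartet with it. On trees, this is the usual quartet score. Our move prunes and regrafts at most three chains of pendant subnetworks, and so changes a bounded number of edges. The main result (Theorem~\ref{t:main}) is that, for error-free input, every network other than the true one has a strictly better neighbour. There is no restriction on the starting network, on the number of reticulations, or on the lengths of the cycles. We deduce that hill climbing takes polynomial time, that it is statistically consistent for gene tree data, and that a Metropolis chain on the same space mixes rapidly. The score is combinatorial, and we make no claim about the pseudo-likelihood used by SNaQ.

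The proof starts from a form of Zykov's symmetrization~\cite{zykov}: if two sets of leaves are adjacent in the true network, we average over moving the first to the second and the second to the first. A similar replacement argument for quartets appears in~\cite{lafond}. For trees, this is enough. For networks, both moves can destroy a partly correct cycle, and most of our work goes into finding better places at which to bring the two sets together.

Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:moves} introduces chain transfers. In Section~\ref{sec:chains}, we show that the sides of a true cycle appear as chains in a locally optimal network. Section~\ref{sec:convergence} establishes the main result and its consequences, and Section~\ref{sec:conclusion} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

We fix a set $X$ of $n\geq 4$ leaves and do not distinguish between isomorphic networks.\\

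\noindent{\bf Level-$1$ networks.} Consider a connected graph whose vertices of degree one are the elements of $X$, whose other vertices have degree three, and whose cycles are pairwise vertex disjoint and have length at least four. Suppose that one vertex of each cycle is marked as its \emph{reticulation}. The \emph{branches} of a cycle are the leaf sets of the components that remain when its edges are deleted, and the branch at the reticulation is the \emph{hybrid branch}. We call the graph a \emph{network} if some leaf lies in no hybrid branch.

These are precisely the triangle-free binary semi-directed level-$1$ networks~\cite{frohn,squirrel}. The two cycle edges at a reticulation are directed into it, and a root can be placed next to any leaf that lies in no hybrid branch. Shorter cycles are customarily contracted because they are often not identifiable. A \emph{displayed tree} is obtained by deleting one of the two cycle edges at each reticulation and suppressing vertices of degree two.

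The \emph{branches} of an internal vertex that is on no cycle are the leaf sets of the three components left by its deletion. Any three leaves lie in different branches of exactly one cycle or one such vertex, which we call their \emph{median}. A set $P\subset X$ is \emph{pendant} in $N$ if a cut edge separates $P$ from $X\setminus P$. We then write $N[P]$ for the component with leaf set $P$, with the end of the cut edge distinguished. If the hybrid branch of every cycle in $N[P]$ is a subset of $P$, then $N[P]$ is a \emph{piece}, and we often denote it simply by $P$. Attaching a piece with new leaves to an edge of a network always yields a network.\\

\noindent{\bf Quarnets.} For $Y\subseteq X$ with $|Y|\geq2$, the \emph{restriction} $N|Y$ is the network on $Y$ obtained as follows. In each cycle whose hybrid branch misses $Y$, delete a cycle edge at the reticulation. Then repeatedly delete vertices of degree one that are not in $Y$, suppress vertices of degree two, and contract cycles of length at most three. \emph{Deleting} a set of leaves means restricting to its complement. We have $(N|Y)|Y'=N|Y'$ for $Y'\subseteq Y$.

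A network on four leaves is a \emph{quarnet}. It is either a quartet $ab|cd$, or a $4$-cycle with hybrid leaf $h$ and circular order $h,a,b,c$, which we denote by $[h;a,b,c]=[h;c,b,a]$. This $4$-cycle displays $ha|bc$ and $hc|ab$, but not $hb|ac$. We use the following rules without further comment.
\begin{enumerate}[(i)]
\item If a cut edge separates $a,b$ from $c,d$, then $N|\{a,b,c,d\}=ab|cd$.
\item Let $a,b,c,d$ lie in four different branches of a cycle, listed in order around the cycle starting from its reticulation. Then $N|\{a,b,c,d\}$ is $[a;b,c,d]$ if $a$ is in the hybrid branch, and $ab|cd$ otherwise.
\item The quartets displayed by $N|Q$ are the restrictions to $Q$ of the displayed trees of $N$.
\end{enumerate}

\noindent{\bf The quarnet distance.} For quarnets $q$ and $q'$ on the same leaves, set
\[
\delta(q,q')=\begin{cases}0&\text{if $q=q'$,}\\ 1&\text{if $q\neq q'$, but they display a common quartet,}\\ 2&\text{otherwise.}\end{cases}
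\]
This is a metric, and two $4$-cycles are at distance at most one. Given an input quarnet $q_Q$ for each $4$-element set $Q\subseteq X$, the \emph{score} of $N$ is $\sum_Q\delta(N|Q,q_Q)$, and we seek to minimize it. If the input consists of the quarnets of a network $N^*$, the score is the \emph{quarnet distance}
\[
d(N,N^*)=\sum_{Q}\delta(N|Q,N^*|Q).
\]

We need two simple lemmas. The first is known in greater generality~\cite{hijmv}.

\begin{lemma}\label{l:split}
Let $\emptyset\neq S\subsetneq X$. If $N|\{s,s',x,x'\}=ss'|xx'$ for all distinct $s,s'\in S$ and all distinct $x,x'\notin S$, then $S$ is pendant in $N$.
\end{lemma}

\begin{proof}
A displayed tree of $N$ displays all these quartets, so one of its edges separates $S$ from $X\setminus S$. If this edge comes from a cut edge, we are done. Otherwise, $S$ is a union of branches of a cycle. If both $S$ and $X\setminus S$ contained two branches, we could choose $s,s',x,x'$ in four different branches, including the hybrid branch, and obtain a $4$-cycle. So one of the two sets is a single branch.
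\end{proof}

\begin{lemma}\label{l:five}
Let $p,c,x,x',x''$ be distinct leaves of a network $N$. Then, identifying $p$ with $c$ on the left-hand side,
\[
\delta\big(N|\{p,x,x',x''\},\,N|\{c,x,x',x''\}\big)\leq\delta\big(N|\{p,c,x,x'\},\,pc|xx'\big).
\]
\end{lemma}

\begin{proof}
In a tree that displays $pc|xx'$, the leaves $p$ and $c$ are in the same branch of the median of $x,x',x''$, and so they form the same quartet with these three leaves. Hence, if the right-hand side is at most one, so is the left-hand side. If the right-hand side is zero, the two quarnets on the left display the same quartets. If they are $4$-cycles, both come from the median of $x,x',x''$ in $N$. Its hybrid branch then contains one of $x,x',x''$, or both $p$ and $c$, so the hybrid leaves agree as well.
\end{proof}

\section{Chain transfers}\label{sec:moves}

Our move acts on chains, a notion that we adapt from Allen and Steel~\cite{allen}. Let $P_1,\ldots,P_m$ be disjoint pieces. The \emph{caterpillar} on $(P_1)$ is $P_1$. For $j\geq2$, the caterpillar on $(P_1,\ldots,P_j)$ is the piece obtained by joining $P_j$ and the caterpillar on $(P_1,\ldots,P_{j-1})$ to a new distinguished vertex. We call $(P_1,\ldots,P_m)$ a \emph{chain} of $N$ if, for some $j\in\{1,\ldots,m\}$,
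\begin{enumerate}[(i)]
\item the caterpillar on $(P_1,\ldots,P_j)$ is a piece of $N$, and
\item if $j<m$, the sets $P_1\cup\cdots\cup P_j,\,P_{j+1},\ldots,P_m$ are, in this order, consecutive non-hybrid branches of a cycle.
\end{enumerate}
The $m-j+1$ sets listed in (ii) are the \emph{blocks} of the chain. Thus a chain may hang from the rest of the network, lie along a cycle, or do one and then the other. A chain is determined by its first and last piece, so a network has $O(n^2)$ chains.

Two distinct networks $N$ and $N'$ on $X$ differ by a \emph{chain transfer}, and are \emph{neighbours}, if there are at most three sequences of pieces, with disjoint leaf sets, such that each is a chain of both networks and deleting all their leaves from $N$ and from $N'$ gives the same result. (The last condition is void if at most one leaf remains.) The blocks of a chain need not be the same in $N$ and $N'$. Chain transfers are reversible by definition.

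The moves of Linz and Wicke~\cite{lw}, whenever they connect two networks in our sense, are chain transfers that involve a single piece. For a CET this is the pruned subnetwork, and for the insertion or deletion of a reticulation edge it is the hybrid branch. These moves alone are not sufficient for our purpose. For example, $[a;h,b,c]$ is at quarnet distance one from $[h;a,b,c]$, but none of them turns the first network into the second.

\begin{lemma}\label{l:size}
Two neighbours differ by a number of vertices, edges, and reticulation marks that is bounded by an absolute constant. In particular, a network has $n^{O(1)}$ neighbours, and they can be listed in polynomial time.
\end{lemma}

\begin{proof}
Up to a bounded number of vertices and edges, a chain consists of its pieces attached in order to a path, whatever the value of $j$. It is joined to the rest of the network by at most two edges. Deleting three chains changes the remaining graph only within a bounded distance of these edges and of the at most seven cut edges that cut off a union of the chains. This proves the first statement. To list the neighbours, try all modifications of bounded size and test each against all triples of chains.
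\end{proof}

A \emph{hill-climbing search} starts at an arbitrary network and repeatedly moves to an arbitrary neighbour of smaller score. It stops at a \emph{local optimum}, that is, a network with no such neighbour.

\section{Chains in locally optimal networks}\label{sec:chains}

In this section, $N^*$ is a fixed network, $d(M)$ stands for $d(M,N^*)$, and $N$ is a local optimum for this score. A piece $N^*[P]$ is \emph{common} if $P$ is pendant in $N$ and $N[P]=N^*[P]$. Our aim is the following result, from which the main theorem will follow quickly.

\begin{theorem}\label{t:chain}
Let $H,P_1,\ldots,P_m$ be consecutive branches of a cycle of $N^*$ that has at least one further branch, where $H$ is the hybrid branch and $m\geq 1$. If $H,P_1,\ldots,P_m$ are common pieces, then $(P_1,\ldots,P_m)$ is a chain of $N$.
\end{theorem}

\noindent We extend the chain one piece at a time. If the next piece is not already in place, we construct two neighbours in which it is, one by gathering near the chain and one by gathering near the piece, and we show that their average score is smaller than that of $N$.\\

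\noindent{\bf The induction.} An \emph{$H$-cycle} is a cycle of $N$ whose hybrid branch contains $H$. No $H$-cycle lies inside one of the pieces $H,P_1,\ldots,P_m$. Call a chain \emph{good} if it has one block or if its blocks are branches of an $H$-cycle. The chain $(P_1)$ is good. For the rest of the section, suppose that $(P_1,\ldots,P_i)$ is a good chain of $N$ with blocks $A_1,\ldots,A_k$, where $i<m$. Set
\[
A=A_1\cup\cdots\cup A_k,\qquad B=P_{i+1},\qquad U=A\cup B,\qquad V=X\setminus(U\cup H).
\]
Note that $V\neq\emptyset$. We call $A_1,\ldots,A_k,B$ the \emph{blocks of $U$}, and we fix $a\in A$ and $b\in B$.

Let $\alpha=|A|$, $\beta=|B|$, $u=\alpha+\beta$, and $w=|H|$. For $j\in\{2,3\}$, let $\alpha_j$ and $u_j$ count the $j$-element subsets of $A$ and of $U$, respectively, whose elements lie in different blocks. Then $u_2=\alpha_2+\alpha\beta$ and $u_3=\alpha_3+\alpha_2\beta$. Set $\tau=u_3/u_2$. The elementary symmetric polynomials of non-negative numbers satisfy $\mathrm e_1\mathrm e_3\leq\mathrm e_2^2$, and $\alpha_2<\alpha^2$. Therefore
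\begin{equation}\label{e:sym}
u\tau\leq u_2,\qquad \alpha_3\leq\tau\alpha_2,\qquad \alpha u_2-u\alpha_2=\beta(\alpha^2-\alpha_2)>0.
\end{equation}

We use only the following three properties of $N^*$, in which $h\in H$.
\begin{enumerate}
\item[(T1)] If $R\subseteq V\cup H$ has three elements, then $N^*|(R\cup\{p\})$ is the same for all $p\in U$, up to the name of $p$.
\item[(T2)] Let $p'\in U$ be in a later block than $p\in U$, and let each of $x,x'$ be in $V$ or in a block later than that of $p'$. Then $N^*|\{p,p',x,x'\}=pp'|xx'$ and $N^*|\{h,p,p',x\}=[h;p,p',x]$.
\item[(T3)] If $p\in U$ and $x,x'\in V$, then $N^*|\{h,p,x,x'\}$ is one of $hp|xx'$, $[h;p,x,x']$, and $[h;p,x',x]$. In each case, it displays $hp|xx'$.
\end{enumerate}

\noindent{\bf Slots.} A \emph{slot} is an edge of an $H$-cycle together with a direction of this cycle. The direction orders the non-hybrid branches linearly. When a slot appears in a quarnet of $N$, it stands for an extra leaf attached to its edge. If $p$ is a slot or a leaf in $U$, set
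\[
\varphi(p)=\sum_{R\subseteq V\cup H,\ |R|=3}\delta\big(N|(R\cup\{p\}),\,N^*|(R\cup\{b\})\big),
\]
where $p$ is identified with $b$. By (T1), this is what any one leaf of $U$ contributes to the score, on sets with no other leaf of $U$, if it is placed at $p$. For a leaf $c\in U$ other than $p$, set $\cost_{pc}(x,x')=\delta(N|\{p,c,x,x'\},\,pc|xx')$ and
\begin{equation}\label{e:Gdef}
\Gamma(p,c)=\sum_{h\in H,\ x\in V}\Big(1-\delta\big(N|\{h,p,c,x\},\,[h;p,c,x]\big)\Big)-\sum_{\{x,x'\}\subseteq V}\cost_{pc}(x,x').
\end{equation}
By (T2), this is what two leaves from different blocks gain by being placed at $p$ and $c$, compared with being siblings. Neither $\varphi(a)$, $\varphi(b)$, nor $\Gamma(a,b)$ depends on the choice of $a$ and $b$.

For a slot $\pi$, let $Z$ be the set of leaves of $V$ in the hybrid branch of its cycle, and let $F$ be the set of those in non-hybrid branches before $\pi$. We say that $\pi$ \emph{precedes} $c\in U$ if $c$ is in a non-hybrid branch after $\pi$, and that $\pi$ is \emph{adjacent} to $c$ if this is the first branch after $\pi$. If $\pi$ precedes $c$, we divide the remaining leaves of $V$ into the set $E$ of those between $\pi$ and the branch of $c$, the set $T$ of those in that branch, and the set $Y$ of those after it. The order around the cycle is thus
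\[
\underbrace{H,\ Z}_{\text{hybrid branch}},\quad F,\quad \pi,\quad E,\quad \underbrace{c,\ T}_{\text{one branch}},\quad Y.
\]
Let $z,f,e,t,y$ be the sizes of $Z,F,E,T,Y$. The values of $\cost_{\pi c}$ are
\begin{equation}\label{e:table}
\begin{array}{c|ccccc}
 &Z&F&E&T&Y\\\hline
Z&0&1&2&2&1\\
F&1&0&2&2&2\\
E&2&2&\ast&2&2\\
T&2&2&2&\ast&2\\
Y&1&2&2&2&0
\end{array}
\end{equation}
A pair in $E$ costs two if its leaves are in different branches, and zero otherwise. Let $s$ be the number of pairs of the first kind. Let $I$ be the total cost of the pairs in $T$, so that $I\leq t^2$. A term of the first sum in~\eqref{e:Gdef} is one if $x\in Y$, and zero otherwise. Hence
\begin{equation}\label{e:Gamma}
\Gamma(\pi,c)=wy-z(f+y)-2fy-2(e+t)(z+f+y)-2et-2s-I.
\end{equation}
Finally, define
\[
\gamma_3(\pi)=w-z-2f,\qquad \gamma_2(\pi)=\gamma_3(\pi)\,(|V|-z-f)-zf,
\]
and
\begin{equation}\label{e:mu}
\mu(\pi,c)=\gamma_2(\pi)-\Gamma(\pi,c)=(e+t)(w+z+2y)+2et+2s+I\geq0.
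\end{equation}

\noindent{\bf Gathering $U$.} For $c\in U$, obtain $N_c$ from $N$ by attaching a copy of the caterpillar on $(P_1,\ldots,P_{i+1})$ to the edge at $c$, and then deleting the original leaves of $U$. For a slot $\pi$, obtain $N_\pi$ by attaching copies of the blocks of $U$ in order along the edge of $\pi$, and then deleting the original leaves of $U$. Each of these networks has $(P_1,\ldots,P_i)$ and $(P_{i+1})$ as chains, so it is $N$ or a neighbour of $N$.

If $|Q\cap U|\geq2$, then $N_c|Q$ does not depend on $c$. We take these quarnets as a baseline, and define the \emph{gain} of a network $M$ to be
\[
G(M)=\sum_{|Q\cap U|\geq2}\big(\delta(N_b|Q,N^*|Q)-\delta(M|Q,N^*|Q)\big).
\]
The networks $N$, $N_c$, and $N_\pi$ agree on $V\cup H$. So there is a constant $d_0$ such that
\begin{equation}\label{e:scores}
\begin{gathered}
d(N_c)=d_0+u\varphi(c),\qquad d(N_\pi)=d_0+u\varphi(\pi)-G(N_\pi),\\
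d(N)=d_0+\alpha\varphi(a)+\beta\varphi(b)-G(N).
\end{gathered}
\end{equation}

\begin{lemma}\label{l:gain}
For each slot $\pi$, we have $G(N_\pi)=u_2\gamma_2(\pi)+u_3\gamma_3(\pi)$.
\end{lemma}

\begin{proof}
A set with two leaves in one block, or with two leaves in $H$, has its baseline quarnet. So does a set with leaves in four different blocks. For two leaves in different blocks, the total gain over all pairs in $V\cup H$ is given by~\eqref{e:Gamma} with $E=T=\emptyset$ and $y=|V|-z-f$, and this is $\gamma_2(\pi)$. For three leaves in different blocks, the gain is $1$ if the fourth leaf is in $H$, $-1$ if it is in $Z$, $-2$ if it is in $F$, and $0$ if it is elsewhere in $V$. These values add up to $\gamma_3(\pi)$.
\end{proof}

If $\pi$ precedes $c$, set $\Psi(\pi,c)=\Gamma(\pi,c)+\tau\gamma_3(\pi)$. By Lemma~\ref{l:gain},
\begin{equation}\label{e:GPsi}
G(N_\pi)=u_2\big(\Psi(\pi,c)+\mu(\pi,c)\big).
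\end{equation}
Let $\Psi(c)$ be the maximum of zero and of all values $\Psi(\pi,c)$, where $\pi$ ranges over the slots that precede $c$.

\begin{lemma}\label{l:pair}
We have $\Psi(a)\geq\Gamma(a,b)$ and $\Psi(b)\geq\Gamma(a,b)$. More precisely, the following hold.
\begin{enumerate}[(i)]
\item If no $H$-cycle has $a$ and $b$ in different non-hybrid branches, then $\Gamma(a,b)\leq-\sum_{\{x,x'\}\subseteq V}\cost_{ab}(x,x')$.
\item Otherwise, let $\pi$ be the slot on this cycle that is adjacent to $a$ and precedes $b$, and let $T_a$ be the set of leaves of $V$ in the branch of $a$. Then $\Gamma(a,b)\leq\Gamma(\pi,a)$ and $\Gamma(a,b)\leq\Gamma(\pi,b)-w|T_a|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), no quarnet of $N$ equals $[h;a,b,x]$ with $h\in H$ and $x\in V$. So the first sum in~\eqref{e:Gdef} has no positive term.

In (ii), let $y$ be the number of leaves of $V$ after the branch of $b$. The first sum in~\eqref{e:Gdef} is $w(y-|T_a|)$ for $(a,b)$, it is $wy$ for $(\pi,b)$, and it is at least $wy$ for $(\pi,a)$. It remains to check that $\cost_{ab}$ is at least $\cost_{\pi a}$ and at least $\cost_{\pi b}$. On a pair in $T_a$, we have $\cost_{ab}=\cost_{\pi a}$ and $\cost_{\pi b}=0$. On a pair with exactly one leaf in $T_a$, we have $\cost_{ab}=2$. On any other pair, $\cost_{ab}=\cost_{\pi b}\geq\cost_{\pi a}$ by~\eqref{e:table}.

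The first statement is clear if $\Gamma(a,b)\leq0$. Otherwise (ii) applies, and $\gamma_2(\pi)\geq\Gamma(\pi,b)>0$. This forces $\gamma_3(\pi)>0$, and so $\Psi(\pi,c)\geq\Gamma(\pi,c)\geq\Gamma(a,b)$ for $c\in\{a,b\}$.
\end{proof}

The next lemma is the core of the argument. Moving a leaf from $c$ to a slot may spoil many quarnets about which we know nothing. If the slot maximizes $\Psi(\cdot,c)$, however, the damage can be bounded by comparing it with the slots that are closer to $c$.

\begin{lemma}\label{l:key}
If $\pi$ precedes $c\in U$ and $\Psi(\pi,c)=\Psi(c)$, then $\varphi(\pi)-\varphi(c)\leq\tau\mu(\pi,c)$.
\end{lemma}

\begin{proof}
We use the notation $Z,F,E,T,Y,s,I$ for $(\pi,c)$, and write $\Psi=\Psi(c)\geq0$. Let $\pi'$ be the slot adjacent to $c$ that has the same cycle and direction as $\pi$. By~\eqref{e:Gamma},
\[
\nu:=\Gamma(\pi',c)-\Gamma(\pi,c)=e(z+2f)+2s.
\]
Since $\gamma_3(\pi')=\gamma_3(\pi)-2e$, the choice of $\pi$ gives
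\[
\xi:=\Psi-\Psi(\pi',c)=2e\tau-\nu\geq0.
\]
Set $y'=t+y$, and write $\mu(\pi,c)=\mu_E+\mu_T$, where
\[
\mu_E=e(w+z+2y')+2s,\qquad \mu_T=t(w+z+2y)+I.
\]
The lemma follows by adding the two inequalities
\begin{equation}\label{e:two}
\varphi(\pi)-\varphi(\pi')\leq\tau\mu_E-t\xi\qquad\text{and}\qquad\varphi(\pi')-\varphi(c)\leq\tau\mu_T+t\xi.
\end{equation}
To prove them, we bound the contribution of each triple $R\subseteq V\cup H$. By the triangle inequality, it is at most the distance between the two quarnets that $R$ forms with the two positions.

\medskip
\noindent\emph{The first inequality.} If $e=0$, both sides are zero, so let $e>0$. A triple forms the same quarnet with $\pi$ and $\pi'$ unless its leaves are in three different branches and one of them is in $E$. If it meets the hybrid branch, both quarnets are then $4$-cycles and it contributes at most one. Let $s_3$ be the number of triples in $E$ with leaves in different branches, so that $es_3\leq s^2$.
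\begin{itemize}
\item Triples with three leaves in $E$ contribute at most $2s_3$ in total.
\item Triples with two leaves in $E$ contribute at most $s(w+z+2f+2y')$.
\item Consider a triple with one leaf $x\in E$. It contributes nothing if the other two leaves are both in $F$ or both in $T\cup Y$. If they are $h\in H$ and $x'\in T\cup Y$, the two quarnets are $[h;\pi,x,x']$ and $[h;x,\pi',x']$. By (T3), the first is at distance at most one from the true quarnet and the second is at distance at least one, so the contribution is not positive. The remaining triples contribute at most $e\big((w+z)f+zy'+2fy'\big)$.
\end{itemize}
The sum of these three bounds is at most
\[
\frac{2s^2}{e}+s(w+2z+2f+2y')+e(w+z+2y')\Big(f+\frac z2\Big)=\frac{\mu_E\nu}{2e}=\tau\mu_E-\frac{\mu_E}{2e}\,\xi.
\]
As $\mu_E\geq2et$, the first inequality in~\eqref{e:two} follows.

\medskip
\noindent\emph{The second inequality.} Set
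\[
f'=f+e,\qquad r=|V\setminus T|=z+f'+y,\qquad K=z(f'+y)+2f'y,\qquad J=2tr+I.
\]
Then $\Gamma(\pi',c)=wy-K-J$. Only triples that meet $T$ and have at most one leaf in $H$ can contribute. First consider the triples in $V$.
\begin{itemize}
\item If $x\in T$ and $v,v'\in V\setminus T$, the quarnet with $c$ is $cx|vv'$. Its distance from the quarnet with $\pi'$ is $\cost_{\pi'c}(v,v')$. These triples contribute at most $tK$.
\item If $x,x'\in T$ and $v\in V\setminus T$, the quarnet with $\pi'$ is $\pi'v|xx'$. Since $v$ and $\pi$ are both outside the branch of $c$, its distance from the quarnet with $c$ is $\cost_{\pi c}(x,x')$. These triples contribute at most $rI\leq rt^2$.
\item By Lemma~\ref{l:five}, a triple in $T$ contributes at most the cost of any one of its three pairs. These triples contribute at most $tI/3$.
\end{itemize}
In total, the triples in $V$ contribute at most $tK+tJ/2$.

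Now consider a triple $\{h,x,x'\}$ with $h\in H$, $x\in T$, and $x'\in V$. If $x'\in Z$, the two quarnets agree. For $x'\in F\cup E\cup Y$, the following table gives their distances from the three possible true quarnets in (T3), with $p$ denoting the moving leaf.
\[
\begin{array}{ll|ccc}
 & & hp|xx' & [h;p,x,x'] & [h;p,x',x]\\\hline
\text{at $c$:} & hx'|px & 2&1&2\\
\text{at $\pi'$, if $x'\in Y$:} & [h;p,x,x'] & 1&0&1\\
\text{at $\pi'$, if $x'\in F\cup E$:} & [h;x',p,x] & 2&1&1
\end{array}
\]
So these triples contribute at most $-wty$. If $x'\in T$, the quarnet with $\pi'$ is $h\pi'|xx'$, which the true quarnet displays. The contribution is then at most one, and it is positive only if $N|\{h,c,x,x'\}$ is $[h;c,x,x']$ or $[h;c,x',x]$. This condition does not depend on $h$. Let $\rho$ be the number of pairs in $T$ that satisfy it. We have shown that
\begin{equation}\label{e:step}
\varphi(\pi')-\varphi(c)\leq tK+\frac{tJ}2-wty+w\rho=-t\,\Gamma(\pi',c)-\frac{tJ}2+w\rho.
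\end{equation}

To bound $\rho$, let $T'$ be the set of leaves that occur in these pairs. For $x\in T'$, the median of $h,c,x$ is an $H$-cycle inside the branch of $c$, and its hybrid branch contains $V\setminus T$ and the extra leaf $\pi$. Let $\pi_x$ be the slot on this cycle that is adjacent to $c$ and is directed so that $x$ comes after $c$. Let $Z_x,F_x,T_x,Y_x$ be the sets belonging to $(\pi_x,c)$. Every leaf that is paired with $x$ lies in $Y_x$, so
\[
2\rho\leq\sum_{x\in T'}|Y_x|.
\]
Pairs in $V\setminus T$ lie in $Z_x$ and have $\cost_{\pi_xc}=0$, while pairs with exactly one leaf in $T$ cost at most $2tr$ in total. On pairs in $T$, we have $\cost_{\pi_xc}\leq\cost_{\pi c}$. Indeed, the two costs agree on pairs within one of $Z_x,F_x,T_x,Y_x$, and $\cost_{\pi c}=2$ on all other pairs. Hence $\Gamma(\pi_x,c)\geq w|Y_x|-J$. Since $\Psi(\pi_x,c)\leq\Psi$, it follows that
\[
w|Y_x|\leq\Psi+J-\tau\gamma_3(\pi_x)\leq\Psi+J+\tau\big(|Z_x|+2|F_x|\big)\leq\Psi+J+\tau\Big(r+\sum_{x'\in T\setminus\{x\}}\cost_{\pi c}(x,x')\Big).
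\]
The last step uses that $x\in Y_x$, so that $\cost_{\pi c}(x,x')=2$ for all $x'\in T\cap(Z_x\cup F_x)$. Summing over $T'$ and using $\Psi+J\geq0$, we obtain
\[
w\rho\leq\frac t2(\Psi+J)+\tau\Big(\frac{tr}2+I\Big).
\]
Substituting this bound and $\Gamma(\pi',c)=\Psi-\xi-\tau(w-z-2f')$ into~\eqref{e:step} gives
\[
\varphi(\pi')-\varphi(c)\leq-\frac{t\Psi}2+t\xi+\tau\Big(t\Big(w-\frac z2-\frac{3f'}2+\frac y2\Big)+I\Big)\leq t\xi+\tau\mu_T.
\]
This is the second inequality in~\eqref{e:two}.
\end{proof}

Say that a number $g$ is \emph{attainable at $c\in U$} if $N$ or one of its neighbours has score at most $d_0+u\varphi(c)-g$.

\begin{corollary}\label{c:attain}
For each $c\in U$, the number $u_2\Psi(c)$ is attainable at $c$. Moreover, if $g_a$ is attainable at $a$ and $g_b$ is attainable at $b$, then
\begin{equation}\label{e:average}
\alpha g_a+\beta g_b\leq u\,G(N).
\end{equation}
\end{corollary}

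\begin{proof}
If $\Psi(c)=0$, use $N_c$. Otherwise, choose $\pi$ as in Lemma~\ref{l:key}. By~\eqref{e:scores} and~\eqref{e:GPsi},
\[
d(N_\pi)\leq d_0+u\varphi(c)-u_2\Psi(c)+(u\tau-u_2)\,\mu(\pi,c),
\]
and the last term is not positive by~\eqref{e:sym}. For the second statement, local optimality gives $d(N)\leq d_0+u\varphi(a)-g_a$ and $d(N)\leq d_0+u\varphi(b)-g_b$. Average these with weights $\alpha/u$ and $\beta/u$, and compare with~\eqref{e:scores}.
\end{proof}

We can now complete the induction.

\begin{proof}[Proof of Theorem~\ref{t:chain}]
We show that $(P_1,\ldots,P_{i+1})$ is a good chain of $N$. If $k\geq2$, let $\sigma$ be the slot immediately before $A_1$, directed so that $A_2$ follows $A_1$. Then $\varphi(\sigma)=\varphi(a)$, so $G(N_\sigma)$ is attainable at $a$. Counting as in Lemma~\ref{l:gain}, we have
\begin{equation}\label{e:GN}
G(N)=\alpha_2\gamma_2(\sigma)+\alpha_3\gamma_3(\sigma)+\alpha\beta\,\Gamma(a,b)+\kappa,
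\end{equation}
where $\kappa$ is the gain on the sets that have one leaf in $B$ and at least two leaves in $A$, all in different blocks. If $k=1$, then~\eqref{e:GN} reads $G(N)=\alpha\beta\,\Gamma(a,b)$. There are three cases.

\medskip
\noindent\emph{Case 1: $A_1,\ldots,A_k$ are consecutive non-hybrid branches of an $H$-cycle, and $B$ is contained in a later branch.} For $k=1$, either direction is allowed here, and we define $\sigma$ using the one in which $B$ comes later. The slot $\sigma$ precedes $b$, and $\Gamma(a,b)=\Gamma(\sigma,b)$. Write $\psi=\Psi(\sigma,b)$ and $\mu=\mu(\sigma,b)$. The sets counted by $\kappa$ have the same quarnets in $N$ as in $N_\sigma$, so $\kappa=\alpha_2\beta\gamma_3(\sigma)$. Thus~\eqref{e:GN} becomes $G(N)=u_2\psi+\alpha_2\mu$.

By~\eqref{e:GPsi}, $u_2(\psi+\mu)$ is attainable at $a$. By Corollary~\ref{c:attain}, $u_2\psi$ is attainable at $b$. Now~\eqref{e:average} gives $(\alpha u_2-u\alpha_2)\mu\leq0$, and so $\mu=0$ by~\eqref{e:sym}. By~\eqref{e:mu}, no leaf of $V$ lies between $A_k$ and the branch of $b$, or in that branch. Hence $B$ is the branch that follows $A_k$, as required.

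\medskip
\noindent\emph{Case 2: $k=1$, and Case 1 does not apply.} Here $\tau=0$ and $u_2=\alpha\beta$, so Corollary~\ref{c:attain} gives
\begin{equation}\label{e:case2}
\alpha\Psi(a)+\beta\Psi(b)\leq u\,\Gamma(a,b).
\end{equation}
Suppose that an $H$-cycle has $a$ and $b$ in different non-hybrid branches. As Case 1 does not apply, the branch of $a$ meets $V$. Then $\Psi(a)\geq\Gamma(a,b)$ and $\Psi(b)>\Gamma(a,b)$ by Lemma~\ref{l:pair}(ii), contradicting~\eqref{e:case2}. So there is no such cycle. Since $\Gamma(a,b)\geq0$ by~\eqref{e:case2}, Lemma~\ref{l:pair}(i) shows that
\begin{equation}\label{e:cherry}
N|\{a,b,x,x'\}=ab|xx'\quad\text{for all distinct }x,x'\in V.
\end{equation}

We claim that $A$ and $B$ are two branches of one vertex, or that $V$ is pendant. Let $D$ be the median of $a$, $b$, and a leaf $h\in H$. If $V$ meets the branch of $D$ that contains $a$, then $V$ is contained in it by~\eqref{e:cherry}. So $D$ has only three branches, and the other two are $B$ and $H$. It follows from~\eqref{e:cherry} that $N$ also has the quarnets $ah|xx'$ and $bh|xx'$, and so $V$ is pendant by Lemma~\ref{l:split}. The same argument applies if $V$ meets the branch of $b$. We may therefore assume that $A$ and $B$ are branches of $D$ and that $D$ is a cycle. It is not an $H$-cycle, so its hybrid branch is $A$, $B$, or a subset of $V$. If $V$ met two branches, we could choose $x$ and $x'$ such that $N|\{a,b,x,x'\}$ is a $4$-cycle, contradicting~\eqref{e:cherry}. As $D$ has at least four branches, $V$ is one of them. This proves the claim.

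Suppose that $V$ is pendant. Attach to its cut edge a $4$-cycle with copies of $H$, $A$, and $B$, in the circular order $H,A,B,V$ and with hybrid branch $H$, and delete the originals. This chain transfer changes only the quarnets with one leaf in each of $H,A,B,V$. By (T2), they are all correct afterwards. None was correct before, since no $H$-cycle has $a$ and $b$ in different non-hybrid branches. This contradicts local optimality. Hence $A$ and $B$ are branches of one vertex, and the caterpillar on $(P_1,\ldots,P_{i+1})$ is a piece of $N$.

\medskip
\noindent\emph{Case 3: $k\geq2$, and Case 1 does not apply.} We show that this is impossible. On the cycle of $\sigma$, the set $B$ lies in the hybrid branch or before $A_1$. Let $a_1\in A_1$ and $a_2\in A_2$.

First suppose that $A_2$ is the last non-hybrid branch. Then $k=2$, and some non-hybrid branch comes before $A_1$. Interchanging $A_1$ and $A_2$ is a chain transfer. It changes only the quarnets $[x;x',a_1,a_2]$ with $x$ in the hybrid branch and $x'$ before $A_1$, and it turns them into $[x;a_1,a_2,x']$. By (T2), the distance from the true quarnet drops from one to zero if $x\in H$, and remains one otherwise. This contradicts local optimality.

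So there is a leaf $x$ in a branch after $A_2$. No set counted by $\kappa$ has positive gain: if it misses $H$, its baseline quarnet is correct, and if it meets $H$, its baseline quarnet is at distance one and its quarnet in $N$ is incorrect. The set $\{a_1,a_2,b,x\}$ has negative gain, as its quarnet in $N$ is not $a_1a_2|bx$. Hence $\kappa<0$. Set
\[
g=\max\{0,\Gamma(a,b)\},\qquad\theta=\gamma_2(\sigma)+\frac{\alpha_3}{\alpha_2}\gamma_3(\sigma).
\]
By~\eqref{e:GN}, we have $G(N)<\alpha_2\theta+\alpha\beta g$. By Lemma~\ref{l:pair} and Corollary~\ref{c:attain}, $u_2g$ is attainable at both $a$ and $b$. If $\theta\leq g$, then $G(N)<u_2g$, contradicting~\eqref{e:average}. So $\theta>g\geq0$. This forces $\gamma_3(\sigma)>0$, and then $G(N_\sigma)=u_2(\gamma_2(\sigma)+\tau\gamma_3(\sigma))\geq u_2\theta$ by~\eqref{e:sym}. Thus $u_2\theta$ is attainable at $a$. But
\[
\alpha u_2\theta+\beta u_2g-u(\alpha_2\theta+\alpha\beta g)=(\theta-g)(\alpha u_2-u\alpha_2)>0,
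\]
which again contradicts~\eqref{e:average}.
\end{proof}

\section{Convergence of hill climbing}\label{sec:convergence}

\subsection{Convergence for exact quarnets}

We now come to the main result of the paper.

\begin{theorem}\label{t:main}
Let $N$ and $N^*$ be distinct triangle-free semi-directed level-$1$ networks on $X$. Then a single chain transfer turns $N$ into a network $N'$ with $d(N',N^*)<d(N,N^*)$.
\end{theorem}

The remaining ingredient is the symmetrization argument mentioned in the introduction. Let $N^*[S]$ be a piece. For $s\in S$, obtain $N^s$ from $N$ by attaching a copy of $N^*[S]$ to the edge at $s$ and deleting the original leaves of $S$.

\begin{lemma}\label{l:clone}
We have
\[
\frac1{|S|}\sum_{s\in S}d(N^s,N^*)=d(N,N^*)-\sum_{|Q\cap S|\geq2}\delta(N|Q,N^*|Q).
\]
\end{lemma}

\begin{proof}
If $Q\cap S=\emptyset$, then $N^s|Q=N|Q$. If $|Q\cap S|\geq2$, then $N^s|Q=N^*|Q$. Now let $R$ be a triple in $X\setminus S$. Up to the name of one leaf, $N^s|(R\cup\{s'\})=N|(R\cup\{s\})$ and $N^*|(R\cup\{s'\})=N^*|(R\cup\{s\})$ for all $s'\in S$. So the sets $R\cup\{s'\}$ together contribute $|S|\,\delta(N|(R\cup\{s\}),N^*|(R\cup\{s\}))$ to $d(N^s,N^*)$. The average of this over $s$ is their contribution to $d(N,N^*)$.
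\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Suppose that $N$ is a local optimum. Choose a leaf $o$ that is in no hybrid branch of $N^*$. Every pendant set of $N^*$ that misses $o$ is a piece. Since $N\neq N^*$, the piece $X\setminus\{o\}$ is not common. Let $S$ be a minimal piece of $N^*$ that misses $o$ and is not common. Then $|S|\geq2$, so $X\setminus S$ is a branch of a vertex or a cycle $C$ of $N^*$, and all other branches of $C$ are common pieces.

If $C$ is a vertex, then $S$ is the union of two common pieces. If $C$ is a cycle, list its branches in order as
\[
H,\ P_1,\ldots,P_m,\ X\setminus S,\ P'_{m'},\ldots,P'_1,
\]
where $H$ is the hybrid branch. By Theorem~\ref{t:chain}, each of $(P_1,\ldots,P_m)$ and $(P'_1,\ldots,P'_{m'})$ is empty or a chain of $N$. In both cases, $S$ is the union of at most three chains of $N$, and these are also chains of $N^s$ for every $s\in S$. Hence each $N^s$ is $N$ or a neighbour of $N$. By local optimality and Lemma~\ref{l:clone}, we have $N|Q=N^*|Q$ whenever $|Q\cap S|\geq2$.

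In particular, $S$ is pendant in $N$ by Lemma~\ref{l:split}. Thus all branches of $C$ are pendant in $N$. Let $Y$ contain one leaf from each of them, so that $N|Y$ arises from $N$ by replacing each with a single leaf. If $|Y|=3$, then $N|Y=N^*|Y$ trivially. Otherwise, let $h$ be the leaf in $Y\cap H$. Every quarnet of $N|Y$ that contains $h$ agrees with $N^*$, and so is a $4$-cycle with hybrid leaf $h$. Therefore no cut edge of $N|Y$ has two or more leaves on each side, and $N|Y$ is a single cycle with its leaves. These quarnets determine its reticulation and its circular order, so again $N|Y=N^*|Y$. It follows that $N[S]=N^*[S]$, contradicting the choice of $S$.
\end{proof}

The quarnet distance is an integer between $0$ and $2\binom n4$. Together with Lemma~\ref{l:size}, this gives the following.

\begin{corollary}\label{c:hill}
If the input consists of the quarnets of $N^*$, then every hill-climbing search ends at $N^*$ after at most $2\binom n4$ steps, and each step can be carried out in polynomial time.
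\end{corollary}

We remark that a search only needs to examine $O(n^5)$ neighbours in each step, since our proofs use no others. The networks $N_c$ and $N_\pi$ are specified by a chain, a piece, and an edge. A network $N^s$ is specified by a piece, at most two further chains, and the choice of which of them contains $s$. The two remaining moves, in Cases 2 and 3, are specified by at most three pieces.

\subsection{Convergence for gene tree data}

Suppose that $m$ gene trees, with one lineage per species, are drawn independently from the network multispecies coalescent on a rooted binary level-$1$ species network. Let $N^*$ be its semi-directed network, with cycles of length at most three contracted and vertices of degree two suppressed. The \emph{concordance factor} of a quartet is the probability that a gene tree displays it. For all branch lengths and inheritance probabilities outside a set of measure zero, the following hold~\cite{banos,nanuq}.
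\begin{enumerate}[(i)]
\item If $N^*|Q$ is a quartet, then the other two quartets on $Q$ have equal concordance factors, which differ from that of $N^*|Q$.
\item If $N^*|Q$ is a $4$-cycle, then the three concordance factors are distinct, and the smallest belongs to the quartet that $N^*|Q$ does not display.
\end{enumerate}
Assume (i) and (ii), and let $\eta>0$ be a lower bound on the non-zero differences between concordance factors on the same four leaves. Concordance factors do not always determine the reticulation of a cycle of length four. We therefore assume that an outgroup $o$, lying in no hybrid branch, is known. Let $N^\circ$ be the network obtained from $N^*$ by moving the reticulation of each cycle of length four to the vertex opposite the branch of $o$.

We estimate a quarnet on each set $Q$ as follows, making arbitrary choices where the rules are ambiguous or do not apply. If the observed frequencies of two quartets on $Q$ differ by less than a threshold, report the third quartet. Otherwise, call $Q$ \emph{cyclic} and report a $4$-cycle that does not display the least frequent quartet. As in~\cite{banos}, its hybrid leaf is found with the help of a fifth leaf. If, for some $v\notin Q$, exactly one $4$-element subset of $Q\cup\{v\}$ is not cyclic, choose the leaf that this subset omits. If there is no such $v$, choose the leaf opposite $x$, where $x=o$ if $o\in Q$, and otherwise $x\in Q$ is such that $(Q\setminus\{x\})\cup\{o\}$ is cyclic.

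\begin{theorem}\label{t:nmsc}
Let $0<\varepsilon<1$ and $m\geq8\eta^{-2}\ln(n^4/\varepsilon)$, and use the threshold $\eta/2$. With probability at least $1-\varepsilon$, every hill-climbing search on the estimated quarnets, from every starting network, ends at $N^\circ$ after at most $2\binom n4$ steps. With the threshold $m^{-1/4}$, which does not depend on $\eta$, the same holds with probability tending to one as $m\to\infty$.
\end{theorem}

\begin{proof}
By Hoeffding's inequality, the probability that one of the $3\binom n4$ frequencies differs from its mean by at least $\eta/4$ is at most $6\binom n4\exp(-m\eta^2/8)\leq\varepsilon$. Outside this event, (i) and (ii) show that the cyclic sets, their circular orders, and the quartets on all other sets are found correctly. For the threshold $m^{-1/4}$, this holds with probability tending to one, because the errors in the frequencies are of order $m^{-1/2}$.

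Now let $Q$ be cyclic, and let $C$ be the corresponding cycle of $N^*$. If $v$ is in a branch of $C$ that misses $Q$, then the only subset of $Q\cup\{v\}$ of size four that is not cyclic is the one without the hybrid leaf. If $v$ shares a branch with a leaf of $Q$, then three such subsets are not cyclic. So the hybrid leaf is found correctly if $C$ has length at least five. If $C$ has length four, then $x$ is the leaf of $Q$ in the branch of $o$. Thus the estimated quarnets are those of $N^\circ$, and Corollary~\ref{c:hill} applies.
\end{proof}

For species trees, symmetrization alone gives a result that needs neither a threshold nor a new move. The \emph{quartet score} maximized by ASTRAL~\cite{astral} assigns to a binary tree $T$ the sum, over all $Q$, of the observed frequency of $T|Q$.

\begin{proposition}\label{p:astral}
Under the multispecies coalescent on a binary species tree with positive branch lengths and unrooted topology $T^*$, the probability that every binary tree $T\neq T^*$ has an SPR neighbour with a larger quartet score tends to one as $m\to\infty$.
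\end{proposition}

\begin{proof}
Let $\ell_Q$ be the length of the internal path of $T^*|Q$. The concordance factor of $T^*|Q$ exceeds that of each other quartet on $Q$ by $\omega_Q=1-\exp(-\ell_Q)>0$~\cite{adr}. So the expected quartet score of $T$ is a constant minus $\frac12\sum_Q\omega_Q\,\delta(T|Q,T^*|Q)$.

Let $T\neq T^*$, and choose $S$ as in the proof of Theorem~\ref{t:main}. As $S$ is the union of two common pieces, each $T^s$ is an SPR neighbour of $T$. As $S$ is not common, it is not pendant in $T$, and so $T|Q\neq T^*|Q$ for some $Q$ with $|Q\cap S|=2$ by Lemma~\ref{l:split}. For a triple $R\subseteq X\setminus S$, the weight $\omega_{R\cup\{s\}}$ is the same for all $s\in S$, so Lemma~\ref{l:clone} and its proof remain valid with these weights. Hence some $T^s$ has a larger expected score than $T$. There are finitely many trees, and the law of large numbers completes the proof.
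\end{proof}

\subsection{Convergence of the Metropolis chain}

Rearrangement moves are also used to sample networks (see, e.g.,~\cite{mh}). The absence of spurious local optima leads to rapid mixing at low temperature by a standard argument~\cite{ywj,changzhou,csz}, which we include for completeness.

Let $\Delta=n^{O(1)}$ be an upper bound on the number of neighbours of a network. For $\lambda>0$, consider the Markov chain that moves from $N$ to each neighbour $N'$ with probability
\[
\frac1{2\Delta}\min\big\{1,\exp\big(\lambda\,d(N,N^*)-\lambda\,d(N',N^*)\big)\big\},
\]
and otherwise stays at $N$. It is lazy, and it is reversible with respect to the distribution $\Pi$ with $\Pi(N)$ proportional to $\exp(-\lambda\,d(N,N^*))$.

\begin{corollary}
If $\lambda\geq\ln(2\Delta)$, then $\Pi(N^*)\geq1/2$. Moreover, from any starting network, the chain is within total variation distance $\varepsilon$ of $\Pi$ after
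$16\Delta\binom n4\big(2\lambda\binom n4+\ln(2/\varepsilon)\big)$ steps.
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, we can choose for each $N\neq N^*$ a neighbour of smaller score as its parent. This defines a spanning tree with root $N^*$ and depth at most $2\binom n4$. The total probability of $N$ and its descendants is at most $\Pi(N)\sum_{j\geq0}(\Delta\exp(-\lambda))^j\leq2\Pi(N)$. In particular, $\Pi(N^*)\geq1/2$, and every network has probability at least $\Pi_{\min}=\frac12\exp(-2\lambda\binom n4)$.

For each ordered pair $(M,M')$, send $\Pi(M)\Pi(M')$ units of flow along the path in this tree, which has length at most $L=4\binom n4$. In either direction, the edge between $N$ and its parent carries at most $2\Pi(N)$ units, while the stationary probability of this transition is $\Pi(N)/(2\Delta)$. The congestion, which is the largest ratio of these two quantities, is thus at most $4\Delta$. A lazy reversible chain with congestion at most $\varrho$ and paths of length at most $L$ is within distance $\varepsilon$ of stationarity after $\varrho L\ln(1/(\varepsilon\Pi_{\min}))$ steps~\cite{sinclair}. The result follows.
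\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that the space of triangle-free semi-directed level-$1$ networks is connected under chain transfers in a strong sense. From any network, any other can be reached along a path on which the quarnet distance to the target strictly decreases, and no improving step leads into a dead end. Once the quarnets have been estimated correctly, a search needs neither a good starting network, nor restarts, nor prior knowledge of the number of reticulations.

Several questions remain. We do not know whether transfers of a single chain suffice, or whether Theorem~\ref{t:main} holds when the number of reticulations is kept fixed. It would also be useful to know how many erroneous quarnets the search tolerates. Lemma~\ref{l:clone} holds for any distance between quarnets, but Lemma~\ref{l:key} relies on the half credit in $\delta$, so our proof does not cover the all-or-nothing quarnet score of Squirrel~\cite{squirrel} or the pseudo-likelihood of SNaQ. Finally, level-$2$ networks are also determined by their four-leaf subnetworks~\cite{hijmv}, and one may ask whether a similar theorem holds for them.

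\end{document}
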